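\documentclass[10pt]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[An elementary approach to the hyperbolic metric]
{An elementary approach to the hyperbolic metric on the unit ball of $B(\cH)^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu used Harnack inequalities to define a hyperbolic metric $\delta$ on
the ball $[B(\cH)^n]_1$ of strict row contractions. He proved that $\delta$
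is complete, induces the norm topology, is given by an explicit formula on
the Fock space, extends the Poincar\'e--Bergman distance, is invariant under
free automorphisms, and satisfies a Schwarz--Pick lemma. We give a short
proof of this theorem, including its versions for Harnack parts of the closed
ball, by elementary operator theory. The central step is to conjugate the left
creation operators by the square root of a perturbed difference of two Poisson
kernels, and to evaluate a function with positive real part at the resulting
tuple. Completeness is obtained on every Harnack part, with no condition on
the joint spectral radius.
\end{abstract}

\maketitle

\section*{Introduction}

The Poincar\'e distance $\delta_P$ on the unit disc $\DD$ can be read off from
Harnack's inequality: $e^{2\delta_P(z,w)}$ is the least $M$ such that
$M^{-1}u(w)\leq u(z)\leq Mu(w)$ for all positive harmonic functions $u$.
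Its counterpart on the unit ball $\BB_n$ of $\CC^n$ is the
Poincar\'e--Bergman distance
$$
\beta_n(z,w):=\frac12\ln\frac{1+\|\psi_z(w)\|_2}{1-\|\psi_z(w)\|_2},
$$
where $\psi_z$ is the involution of $\BB_n$ exchanging $0$ and $z$.
Harnack parts and Harnack distances for Hilbert space operators were developed
by Suciu (\cite{Su}, \cite{Su2}), Foia\c s \cite{Fo}, Suciu--Valu\c sescu
\cite{SV}, and And\^o--Suciu--Timotin \cite{AST}. Popescu \cite{Po-hyp}
carried the theory over to row contractions, and later to other noncommutative
domains (\cite{Po-balls}, \cite{Po-polyballs}). Our purpose is to give a
simpler proof of the main results of \cite{Po-hyp}. We begin with the
definitions needed to state them.

Let $\cH\neq\{0\}$ be a Hilbert space and $n$ a positive integer. We regard
$X=(X_1,\ldots,X_n)\in B(\cH)^n$ as a row operator from $\cH^n$ to $\cH$, so
that $\|X\|=\|\sum_iX_iX_i^*\|^{1/2}$. The open and closed unit balls for this
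norm are $[B(\cH)^n]_1$ and $[B(\cH)^n]_1^-$. Let $\FF_n^+$ be the set of words
in the letters $1,\ldots,n$. For $\alpha=i_1\cdots i_k$ put $|\alpha|:=k$,
$\tilde\alpha:=i_k\cdots i_1$ and $X_\alpha:=X_{i_1}\cdots X_{i_k}$, with
$X_\emptyset:=I$. A {\it free holomorphic function} with coefficients
$a_\alpha\in B(\cE)$, where $\cE$ is a separable Hilbert space, is a series
$f=\sum_{k\geq0}f_k$ with
$$
f_k(X)=\sum_{|\alpha|=k}X_\alpha\otimes a_\alpha,\qquad
\|f_k\|:=\Big\|\sum_{|\alpha|=k}a_\alpha^*a_\alpha\Big\|^{1/2},\qquad
\limsup_{k\to\infty}\|f_k\|^{1/k}\leq1.
$$
Writing $f_k(X)$ as a row times a column gives
$\|f_k(X)\|\leq\|X\|^k\|f_k\|$, so the series converges uniformly for
$\|X\|\leq r<1$. Since $\|f_jg_k\|\leq\|f_j\|\|g_k\|$, these functions form an
algebra. As in \cite{Po-hyp}, $\re f\geq0$ means that $\re f(X)\geq0$ for all
$X\in[B(\cK)^n]_1$ and all Hilbert spaces $\cK$. A tuple $F=(F_1,\ldots,F_m)$
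of such functions is {\it contractive} if $\|F(X)\|\leq1$ for all these $X$.
The group $Aut([B(\cH)^n]_1)$ consists of the free holomorphic self-maps of the
ball, with scalar coefficients, that have an inverse of the same kind.

By a {\it test polynomial} we mean a noncommutative polynomial $p$ with matrix
coefficients and $\re p\geq0$. For $A,B\in[B(\cH)^n]_1^-$ and $c\geq1$, write
$$
A\prec_cB\quad\text{if}\quad\re p(A)\leq c^2\re p(B)
\ \text{ for every test polynomial }p,
$$
and $A\sim_cB$ if both $A\prec_cB$ and $B\prec_cA$. We drop the subscript when
the relation holds for some $c$. The equivalence classes of $\sim$ are the
{\it Harnack parts}, and the {\it hyperbolic distance} is
$$
\delta(A,B):=\ln\inf\{c>1:\ A\sim_cB\}.
$$

The full Fock space $F^2(H_n)$ has an orthonormal basis
$\{e_\alpha\}_{\alpha\in\FF_n^+}$, on which the left and right creation
operators act by $S_ie_\alpha=e_{i\alpha}$ and $R_ie_\alpha=e_{\alpha i}$. Set
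$$
R_X:=\sum_{i=1}^nX_i^*\otimes R_i,\qquad
C_X:=\big((I-XX^*)^{1/2}\otimes I\big)(I-R_X)^{-1},
$$
the second operator being defined for $\|X\|<1$. We shall prove the following
statements, which comprise Theorems 2.4, 2.7, 3.6 and 4.2 of \cite{Po-hyp}.

\begin{enumerate}
\item The map $\delta$ is a metric on each Harnack part. The open ball is a
Harnack part, on which
$$
\delta(A,B)=\ln\max\big\{\|C_AC_B^{-1}\|,\ \|C_BC_A^{-1}\|\big\}.
$$
On any part, $\delta(A,B)=\sup_{0\leq r<1}\delta(rA,rB)$.
\item For $\cH=\CC$, we have $\delta=\beta_n$ on $\BB_n$.
\item Every Harnack part is complete for $\delta$.
\item On the open ball, $\delta$, the operator norm, and the kernel metric $d_H$
(recalled in Section 3) define the same topology. On a part consisting of
tuples of joint spectral radius less than $1$, the $\delta$-topology is
stronger than the $d_H$-topology.
\item If $F$ is a contractive free holomorphic function with operator
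coefficients and $X,Y\in[B(\cH)^n]_1$, then $F(X)\sim F(Y)$ and
$\delta(F(X),F(Y))\leq\delta(X,Y)$.
\item If $\Psi\in Aut([B(\cH)^n]_1)$ and $A\sim B$, then
$\delta(\Psi(A),\Psi(B))=\delta(A,B)$.
\end{enumerate}
In \cite{Po-hyp}, item (3) is proved for parts on which the joint spectral
radius is less than $1$.

In Section 1 we prove Popescu's criterion for $A\prec_cB$ in terms of Poisson
kernels. Its substantial half is derived in \cite{Po-hyp} from the
representation of positive free pluriharmonic functions by completely positive
maps \cite[Corollary 5.5]{Po-pluri}. We replace that theory by one explicit
similarity. The closest earlier argument known to us is in
\cite[Theorem 1.1]{Po-dil}, where the Naimark dilation theorem for free
semigroups \cite{Po-posi} is applied to a difference of two kernels, and the
proof ends by invoking the criterion of \cite{Po-hyp}. Our similarity is a
concrete form of that dilation, and we use it to prove the criterion itself.
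The factorization of the kernel and the truncation in the easy half are taken
from \cite{Po-hyp}. We also show that one linear test polynomial controls the
norm. This replaces the Cayley transform argument used in \cite{Po-hyp} to find
the part of $0$.

Section 2 contains (1) and (2). The passage from the criterion to the formula
is Popescu's. We obtain (2) by computing the norm in that formula, so no free
automorphisms are needed.

Section 3 contains (3) and (4). In \cite{Po-hyp}, completeness is reached
through a formula for $d_H$ and the completeness of $d_H$. With the linear test
polynomial available, the standard argument for part metrics
(Thompson \cite{Th}, Bauer--Bear \cite{BB}; see also \cite{SV}) applies directly.

In Section 4 we obtain (5) by composing with test polynomials, as in
\cite{Po-hyp}, but without boundary functions or their functional calculus.
Item (6) is a corollary.

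No result of \cite{Po-hyp} is assumed. We cite \cite{Po-von} and \cite{Po-aut}
only to explain the definition of $d_H$ and the meaning of $\Psi(A)$ when
$\|A\|=1$.

\section{Harnack domination on the closed ball $[B(\cH)^n]_1^-$}

This section contains the two tools used in the rest of the paper: a norm
estimate and the kernel criterion.

Polynomials are norm continuous. Hence test polynomials have positive real part
on the closed balls, and for fixed $c$ {\it the relation $\prec_c$ is closed
under norm limits}. If $p$ is a test polynomial and $|\zeta|\leq1$, so is
$X\mapsto p(\zeta X)$. Therefore $A\prec_cB$ implies $\zeta A\prec_c\zeta B$, and
\begin{equation}\label{radial}
A\prec_cB\quad\Longleftrightarrow\quad rA\prec_crB\ \text{ for all }r\in[0,1).
\end{equation}

\begin{lemma}\label{linear}
If $A,B\in[B(\cH)^n]_1^-$ and $A\prec_cB$, then
$$
1-\|A\|\leq c^2(1-\|B\|)\qquad\text{and}\qquad\|A-B\|\leq2(c^2-1).
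$$
\end{lemma}

\begin{proof}
On $\cH\oplus\cH^n$ consider
$$
L(X):=\begin{bmatrix}0&X\\X^*&0\end{bmatrix},\qquad
I+L(X)=\re\begin{bmatrix}I&2X\\0&I\end{bmatrix}.
$$
The operator $L(X)$ is self-adjoint, has norm $\|X\|$, and is unitarily
equivalent to $-L(X)$. So the extreme points of its spectrum are $\pm\|X\|$.
In particular, $I+L(X)$ is the real part of a test polynomial, and
$$
I+L(A)\leq c^2(I+L(B)).
$$
Comparing the bottoms of the spectra gives the first inequality. The second
follows from $L(A-B)\leq(c^2-1)(I+L(B))\leq2(c^2-1)I$.
\end{proof}

We turn to the Poisson kernel. The operators $R_{\tilde\alpha}$ with
$|\alpha|=k$ are isometries with orthogonal ranges, so
\begin{equation}\label{powers}
R_X^k=\sum_{|\alpha|=k}X_\alpha^*\otimes R_{\tilde\alpha},\qquad
(R_X^k)^*R_X^k=\sum_{|\alpha|=k}X_\alpha X_\alpha^*\otimes I.
\end{equation}
Thus $\|R_X\|=\|X\|$, and for $\|X\|<1$ we can define
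$$
P(X):=(I-R_X)^{-1}+(I-R_X^*)^{-1}-I
=\sum_{k\geq1}R_X^k+\sum_{k\geq0}(R_X^*)^k.
$$
Note that $P(0)=I$, that $C_X$ is invertible, and that
\begin{equation}\label{factor}
P(X)=(I-R_X^*)^{-1}(I-R_X^*R_X)(I-R_X)^{-1}=C_X^*C_X.
\end{equation}
Write $S_i$ also for $I_\cH\otimes S_i$, and define
$E:\cH\to\cH\otimes F^2(H_n)$ by $Eh:=h\otimes e_\emptyset$. Then
\begin{equation}\label{toeplitz}
S_i^*P(X)S_j=\delta_{ij}P(X),\qquad E^*P(X)S_\alpha E=X_\alpha.
\end{equation}
Indeed, $T:=(I-R_X)^{-1}$ commutes with each $S_j$, so
$S_i^*TS_j=\delta_{ij}T$. Taking adjoints gives the same relation for $T^*$,
and the first identity follows. For the second, observe that $E^*R_X=0$, while
\eqref{powers} and $R_{\tilde\beta}e_\emptyset=e_\beta$ give
$E^*(R_X^*)^kS_\alpha E=\sum_{|\beta|=k}\langle e_\alpha,e_\beta\rangle X_\beta$.

\begin{theorem}\label{criterion}
For $A,B\in[B(\cH)^n]_1$ and $c\geq1$, these conditions are equivalent:
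\begin{enumerate}
\item[(i)] $A\prec_cB$;
\item[(ii)] $P(A)\leq c^2P(B)$;
\item[(iii)] $\re f(A)\leq c^2\re f(B)$ for every free holomorphic function $f$
with operator coefficients and $\re f\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (iii) contains (i).

Assume (i), and let $Q_m$ be the projection onto the finite-dimensional space
spanned by $\{e_\alpha:|\alpha|\leq m\}$. Since $Q_mR_{\tilde\alpha}^*Q_m=0$ for
$|\alpha|>m$, the compression of $P(X)$ by $I\otimes Q_m$ is the real part of
the polynomial
$$
I\otimes Q_m+2\sum_{1\leq|\alpha|\leq m}X_\alpha\otimes Q_mR_{\tilde\alpha}^*Q_m.
$$
By \eqref{factor}, this is a test polynomial. Hence every such compression of
$c^2P(B)-P(A)$ is positive, and (ii) follows as $m\to\infty$.

Assume (ii), and fix $\epsilon>0$. The operator
$$
D:=c^2P(B)-P(A)+\epsilon P(0)
$$
is positive and invertible. Put
$$
V_i:=D^{1/2}S_iD^{-1/2},\qquad J:=D^{1/2}E.
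$$
By \eqref{toeplitz},
\begin{align*}
V_i^*V_j&=D^{-1/2}S_i^*DS_jD^{-1/2}=\delta_{ij}I,\\
J^*V_\alpha J&=E^*DS_\alpha E
=c^2B_\alpha-A_\alpha+\epsilon\,\delta_{\alpha\emptyset}I.
\end{align*}
The first line shows that $V=(V_1,\ldots,V_n)$ has norm $1$. So, for $f$ as in
(iii) and $0\leq r<1$, the series $f(rV)$ converges in norm and
$\re f(rV)\geq0$. The second line, applied term by term, gives
$$
c^2f(rB)-f(rA)+\epsilon f(0)=(J\otimes I)^*f(rV)(J\otimes I).
$$
The left side therefore has positive real part. Letting $r\to1$ and
$\epsilon\to0$ gives (iii).
\end{proof}

\section{The hyperbolic metric and its explicit formula}

We now compute $\delta$, first for operators and then for scalars. It is
immediate from the definition that, for $c\geq1$,
\begin{equation}\label{attained}
\delta(A,B)\leq\ln c\quad\Longleftrightarrow\quad A\sim_cB.
\end{equation}

\begin{theorem}\label{formula}
The map $\delta$ is a metric on each Harnack part of $[B(\cH)^n]_1^-$.
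The part containing $0$ is $[B(\cH)^n]_1$, and
\begin{equation}\label{explicit}
\delta(A,B)=\ln\max\big\{\|C_AC_B^{-1}\|,\ \|C_BC_A^{-1}\|\big\},
\qquad A,B\in[B(\cH)^n]_1.
\end{equation}
For $A,B$ in the same part of the closed ball,
$$
\delta(A,B)=\sup_{0\leq r<1}\delta(rA,rB)
=\ln\sup_{0\leq r<1}\max\big\{\|C_{rA}C_{rB}^{-1}\|,\ \|C_{rB}C_{rA}^{-1}\|\big\}.
$$
\end{theorem}

\begin{proof}
Clearly $\delta$ is symmetric and vanishes on the diagonal. The triangle
inequality holds because $A\prec_cB\prec_dB'$ implies $A\prec_{cd}B'$. If
$\delta(A,B)=0$, then $A=B$ by Lemma \ref{linear}.

For $A,B$ in the open ball, Theorem \ref{criterion} and \eqref{factor} give
$$
A\prec_cB\quad\Longleftrightarrow\quad C_A^*C_A\leq c^2C_B^*C_B
\quad\Longleftrightarrow\quad\|C_AC_B^{-1}\|\leq c.
$$
So $A\sim B$. The two operators in \eqref{explicit} are mutually inverse, so the
maximum is at least $1$, and \eqref{explicit} follows. Conversely, if
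$0\prec_cB$, then $\|B\|\leq1-c^{-2}$ by Lemma \ref{linear}. Hence the part of
$0$ is exactly the open ball. The last assertion follows from \eqref{radial},
\eqref{attained} and \eqref{explicit}.
\end{proof}

For the scalar case we use two classical facts. The first is the identity
\cite[Theorem 2.2.2]{Ru}
\begin{equation}\label{rudin}
1-\|\psi_z(w)\|_2^2=\frac{(1-\|z\|_2^2)(1-\|w\|_2^2)}{|1-\langle z,w\rangle|^2}.
\end{equation}
The second is that $\|\varphi(W)\|=\max_{|\zeta|=1}|\varphi(\zeta)|$ whenever $W$
is a nonunitary isometry and $\varphi$ is analytic near $\overline\DD$. This holds
because $W$ is the direct sum of a nonzero shift and a unitary
\cite[Chapter I]{SzF}.

\begin{theorem}\label{scalar}
For $z,w\in\BB_n$, we have $\delta(z,w)=\beta_n(z,w)$.
\end{theorem}

\begin{proof}
Take a complex line through $z$ and $w$, with unit direction $v$, and let $a$ be
its point nearest to $0$. Then $a\perp v$ and
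$$
z=a+\rho\lambda v,\qquad w=a+\rho\mu v,\qquad
\rho:=(1-\|a\|_2^2)^{1/2},\quad\lambda,\mu\in\DD.
$$
We have $1-\langle z,w\rangle=\rho^2(1-\lambda\bar\mu)$, and similarly for
$1-\|z\|_2^2$ and $1-\|w\|_2^2$. So \eqref{rudin} gives
$t:=\|\psi_z(w)\|_2=|\lambda-\mu|/|1-\lambda\bar\mu|$.

Let $W:=C_aR_v=\rho(I-R_a)^{-1}R_v$. Since $R_v^*R_v=I$ and $R_v^*R_a=0$, the
series for $P(a)$ gives $W^*W=R_v^*P(a)R_v=I$. The isometry $W$ is not onto,
because $C_a$ is invertible and $R_v$ is not onto. From
$I-R_z=(I-R_a)(I-\bar\lambda W)$ and the same relation for $w$, we get
$$
C_zC_w^{-1}=\Big(\frac{1-|\lambda|^2}{1-|\mu|^2}\Big)^{1/2}\varphi(W),\qquad
\varphi(\zeta):=\frac{1-\bar\mu\zeta}{1-\bar\lambda\zeta}.
$$
Parametrize the unit circle by $\zeta=(\eta+\lambda)/(1+\bar\lambda\eta)$,
$|\eta|=1$. Then
$\varphi(\zeta)=\big(1-\lambda\bar\mu+(\bar\lambda-\bar\mu)\eta\big)/(1-|\lambda|^2)$,
and therefore
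$$
\|C_zC_w^{-1}\|
=\frac{|1-\lambda\bar\mu|+|\lambda-\mu|}{\sqrt{(1-|\lambda|^2)(1-|\mu|^2)}}
=\Big(\frac{1+t}{1-t}\Big)^{1/2}.
$$
This is symmetric in $z$ and $w$, so \eqref{explicit} gives the result.
\end{proof}

\section{Completeness and metric topologies on Harnack parts}

We first compare $\delta$ with the operator norm, and then bring in the kernel
metric. By Lemma \ref{linear} and \eqref{attained},
\begin{equation}\label{normbound}
\|A-B\|\leq2\big(e^{2\delta(A,B)}-1\big)\qquad\text{whenever }A\sim B.
\end{equation}

\begin{theorem}\label{complete}
Every Harnack part of $[B(\cH)^n]_1^-$ is complete for $\delta$. On
$[B(\cH)^n]_1$, the $\delta$-topology is the norm topology.
\end{theorem}

\begin{proof}
Let $\{A^{(k)}\}$ be a $\delta$-Cauchy sequence in a part. By \eqref{normbound},
it converges in norm to some $A\in[B(\cH)^n]_1^-$. Given $c>1$, there is $N$
such that $A^{(k)}\sim_cA^{(l)}$ for $k,l\geq N$. Letting $l\to\infty$ gives
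$A^{(k)}\sim_cA$. So $A$ lies in the same part, and $\delta(A^{(k)},A)\leq\ln c$
for $k\geq N$.

By \eqref{normbound}, $\delta$-convergence implies norm convergence. On the open
ball the converse follows from \eqref{explicit}, since $X\mapsto C_X$ and
$X\mapsto C_X^{-1}$ are norm continuous there.
\end{proof}

It remains to treat $d_H$. This metric is defined in \cite{Po-hyp} on the set
$[B_0(\cH)^n]_1^-$ of all $X\in[B(\cH)^n]_1^-$ whose joint spectral radius
$$
r(X):=\lim_{k\to\infty}\Big\|\sum_{|\alpha|=k}X_\alpha X_\alpha^*\Big\|^{1/2k}
$$
is less than $1$. The next lemma is \cite[Theorem 1.2]{Po-hyp} (see \cite{AST}
for $n=1$). It shows that this set is a union of Harnack parts, so that
Theorem \ref{complete} applies to each of its parts.

\begin{lemma}\label{radius}
A tuple $X\in[B(\cH)^n]_1^-$ satisfies $X\prec0$ if and only if $r(X)<1$.
\end{lemma}

\begin{proof}
By \eqref{powers}, $r(X)$ is the spectral radius of $R_X$. If $r(X)<1$, then
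$\|P(sX)\|\leq2\sum_{k\geq0}\|R_X^k\|<\infty$ for all $s\in[0,1)$. So $X\prec0$
by Theorem \ref{criterion} and \eqref{radial}.

Suppose that $X\prec_c0$ and that the spectrum of $R_X$ contains a point $\zeta$
with $|\zeta|=1$. For $0\leq s<1$ we have $s\zeta X\prec_c0$, so
$$
\re\big[2(I-s\bar\zeta R_X)^{-1}-I\big]=P(s\zeta X)\leq c^2I.
$$
The operator in brackets has $(1+s)/(1-s)$ in its spectrum, hence in the closure
of its numerical range. Thus $(1+s)/(1-s)\leq c^2$, which fails for $s$ near $1$.
\end{proof}

Let $\cE$ be infinite dimensional. The algebra $\cA_n\otimes B(\cE)$, where
$\cA_n$ is the noncommutative disc algebra, consists of the uniform limits, over
all the closed balls $[B(\cK)^n]_1^-$, of polynomials with coefficients in
$B(\cE)$ (see \cite{Po-von}). The {\it kernel metric} is
$$
d_H(A,B):=\sup\big\{\|u(A)-u(B)\|:\ u=\re f,\ f\in\cA_n\otimes B(\cE),\
u\geq0,\ u(0)=I\big\}.
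$$

\begin{theorem}\label{kernel}
Let $A,B\in[B_0(\cH)^n]_1^-$ with $A\sim B$, and choose $b$ with $B\prec_b0$. Then
$$
\|A-B\|\leq d_H(A,B)\leq b^2\big(e^{2\delta(A,B)}-1\big).
$$
Consequently, the $\delta$-topology is stronger than the $d_H$-topology on each
part of $[B_0(\cH)^n]_1^-$, and both equal the norm topology on $[B(\cH)^n]_1$.
\end{theorem}

\begin{proof}
For the first inequality take $u(X)=(I+L(X))\oplus I$, with $L$ as in the proof
of Lemma \ref{linear}.

Now let $u=\re f$ be any function in the definition of $d_H$. Adding small
positive constants to approximating polynomials, we can write $f$ as a uniform
limit of polynomials with positive real part. By \eqref{radial} and Theorem
\ref{criterion}(iii), it follows that $X\prec_cY$ implies $u(X)\leq c^2u(Y)$ for
$X,Y$ in the closed ball. With $c=e^{\delta(A,B)}$, this gives
$$
(c^{-2}-1)u(B)\leq u(A)-u(B)\leq(c^2-1)u(B),\qquad0\leq u(B)\leq b^2I.
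$$
Since $1-c^{-2}\leq c^2-1$, the second inequality follows. The constant $b$
depends only on $B$, so the two inequalities and Theorem \ref{complete} give the
assertions about topologies.
\end{proof}

\section{The Schwarz--Pick lemma and invariance under automorphisms}

The two remaining statements come from condition (iii) of Theorem
\ref{criterion}, which is stable under composition.

\begin{theorem}\label{schwarz}
Let $F=(F_1,\ldots,F_m)$ be a contractive free holomorphic function with
coefficients in $B(\cE)$, and let $X,Y\in[B(\cH)^n]_1$. Then $F(X)$ and $F(Y)$
lie in the same Harnack part of $[B(\cH\otimes\cE)^m]_1^-$, and
$$
\delta(F(X),F(Y))\leq\delta(X,Y).
$$
\end{theorem}

\begin{proof}
By Theorem \ref{formula} and \eqref{attained}, $X\sim_cY$ with
$c=e^{\delta(X,Y)}$. Let $p$ be a test polynomial in $m$ variables, with
$k\times k$ matrix coefficients. Then $p\circ F$ is free holomorphic, with
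coefficients in $B(\cE\otimes\CC^k)$. Its real part is positive, because all
values of $F$ are row contractions. Theorem \ref{criterion}(iii), applied to
$p\circ F$ in both directions, gives
$$
c^{-2}\re p(F(Y))\leq\re p(F(X))\leq c^2\re p(F(Y)).
$$
Hence $F(X)\sim_cF(Y)$.
\end{proof}

To evaluate $\Psi\in Aut([B(\cH)^n]_1)$ at a boundary point, one uses its norm
continuous extension to the closed ball. This extension exists because, by
\cite{Po-aut},
$$
\Psi(X)=\Big(\lambda-(1-\lambda\lambda^*)^{1/2}
\Big(I-\sum_{i=1}^n\bar\lambda_iX_i\Big)^{-1}X\,(I-\lambda^*\lambda)^{1/2}\Big)U
$$
for a row vector $\lambda\in\BB_n$ and a unitary $n\times n$ matrix $U$.

\begin{corollary}\label{invariance}
If $\Psi\in Aut([B(\cH)^n]_1)$ and $A,B$ lie in the same Harnack part of
$[B(\cH)^n]_1^-$, then $\Psi(A)\sim\Psi(B)$ and
$\delta(\Psi(A),\Psi(B))=\delta(A,B)$.
\end{corollary}

\begin{proof}
On the open ball, apply Theorem \ref{schwarz} to $\Psi$ and to $\Psi^{-1}$. In
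general, $A\sim_cB$ implies $rA\sim_crB$ for $0\leq r<1$, hence
$\Psi(rA)\sim_c\Psi(rB)$. Letting $r\to1$ gives $\Psi(A)\sim_c\Psi(B)$. The
converse follows by applying this to $\Psi^{-1}$, since $\Psi^{-1}\circ\Psi$ is
the identity on the closed ball by continuity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AST} {\sc T.~And\^o, I.~Suciu, and D.~Timotin},
Characterization of some Harnack parts of contractions,
{\it J. Operator Theory} {\bf 2} (1979), 233--245.

\bibitem{BB} {\sc H.~Bauer and H.S.~Bear},
The part metric in convex sets,
{\it Pacific J. Math.} {\bf 30} (1969), 15--33.

\bibitem{Fo} {\sc C.~Foia\c s},
On Harnack parts of contractions,
{\it Rev. Roumaine Math. Pures Appl.} {\bf 19} (1974), 315--318.

\bibitem{Po-von} {\sc G.~Popescu},
Von Neumann inequality for $(B(\cH)^n)_1$,
{\it Math. Scand.} {\bf 68} (1991), 292--304.

\bibitem{Po-posi} {\sc G.~Popescu},
Positive-definite functions on free semigroups,
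{\it Canad. J. Math.} {\bf 48} (1996), 887--896.

\bibitem{Po-pluri} {\sc G.~Popescu},
Noncommutative transforms and free pluriharmonic functions,
{\it Adv. Math.} {\bf 220} (2009), 831--893.

\bibitem{Po-hyp} {\sc G.~Popescu},
Noncommutative hyperbolic geometry on the unit ball of $B(\cH)^n$,
arXiv:0810.0644.

\bibitem{Po-dil} {\sc G.~Popescu},
Hyperbolic geometry on the unit ball of $B(\cH)^n$ and dilation theory,
arXiv:0810.0656.

\bibitem{Po-balls} {\sc G.~Popescu},
Hyperbolic geometry on noncommutative balls,
{\it Doc. Math.} {\bf 14} (2009), 595--651.

\bibitem{Po-aut} {\sc G.~Popescu},
Free holomorphic automorphisms of the unit ball of $B(\cH)^n$,
{\it J. Reine Angew. Math.} {\bf 638} (2010), 119--168.

\bibitem{Po-polyballs} {\sc G.~Popescu},
Hyperbolic geometry on noncommutative polyballs, arXiv:1701.00766.

\bibitem{Ru} {\sc W.~Rudin},
{\it Function theory in the unit ball of $\CC^n$},
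Springer-Verlag, New York, 1980.

\bibitem{Su} {\sc I.~Suciu},
Analytic relations between functional models for contractions,
{\it Acta Sci. Math. (Szeged)} {\bf 34} (1973), 359--365.

\bibitem{Su2} {\sc I.~Suciu},
Analytic formulas for the hyperbolic distance between two contractions,
{\it Ann. Polon. Math.} {\bf 66} (1997), 239--252.

\bibitem{SV} {\sc I.~Suciu and I.~Valu\c sescu},
On the hyperbolic metric on Harnack parts,
{\it Studia Math.} {\bf 55} (1976), 97--109.

\bibitem{SzF} {\sc B.~Sz.-Nagy and C.~Foia\c s},
{\it Harmonic analysis of operators on Hilbert space},
North-Holland, 1970.

\bibitem{Th} {\sc A.C.~Thompson},
On certain contraction mappings in a partially ordered vector space,
{\it Proc. Amer. Math. Soc.} {\bf 14} (1963), 438--443.

\end{thebibliography}

\end{document}
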